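\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the order of Erd\H{o}s-Rogers functions for large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Erd\H{o}s-Rogers function $f_s(n)$ is the largest number of vertices spanning no $K_s$ that can be found in every $K_{s+1}$-free graph of order $n$. Morris, Sahasrabudhe and Verstraete showed that $f_s(n)$ has order $\sqrt{n\log n}$ for fixed $s$, and asked how it behaves as $s$ grows. We prove that, as $s\to\infty$ and uniformly for all $n\geq s$,
\[ f_s(n)=s^{1/2+o(1)}\sqrt{n\log n}. \]
Earlier work placed the exponent of $s$ between $0$ and $3/2$ when $n$ is large in terms of $s$.
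\end{abstract}

\section{Introduction}

For integers $n\geq s\geq 2$, the {\em Erd\H{o}s-Rogers function} $f_s(n)$ is the largest $m$ such that in every $K_{s+1}$-free graph of order $n$, some $m$ vertices span no $K_s$~\cite{ER}. For fixed $s$, Dudek and R\"odl~\cite{DR} proved $f_s(n)=O(n^{2/3})$. Wolfovitz~\cite{W} for $s=3$, and Dudek, Retter and R\"odl~\cite{DRR} in general, reduced this to $\sqrt n$ times a power of $\log n$, and Mubayi and Verstraete~\cite{MV} proved $f_s(n)\leq 2^{100s}\sqrt n\log n$. Morris, Sahasrabudhe and Verstraete~\cite{MSV} then found the order of magnitude in $n$: there are absolute constants $c,C>0$ such that for $n\geq s^C$,
\begin{equation}\label{known}
c\sqrt{n\log n}\;\leq\; f_s(n)\;\leq\; Cs^3\sqrt{n\log n}.
\end{equation}
They deduce the lower bound from a theorem of Joret, Micek, Reed and Smid~\cite{JMRS}. They also remark that $s^3$ can be replaced by $s^{3/2}\sqrt{\log s}$ with more work, and ask for the behavior of $f_s(n)$ as $s\to\infty$. In this paper we improve both sides of (\ref{known}), and determine the exponent of $s$ over the whole range of $n$.

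\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that for all $n\geq s\geq 3$,
\begin{equation}
c\,\sqrt{\frac{s}{\log s}}\,\sqrt{n\log n}\;\;\leq\;\; f_s(n)\;\;\leq\;\; C_\varepsilon\, s^{1/2+\varepsilon}\sqrt{n\log n}.
\end{equation}
\end{theorem}

The constructions in~\cite{DR,W,DRR,MV,MSV} are assembled from complete $s$-partite graphs, in which a $1/s$ fraction of the vertices meets every $K_s$. We replace these by graphs in which an $s^{-o(1)}$ fraction is needed (Section~\ref{blocks}), and glue them along cliques of size $s$ instead of single vertices (Section~\ref{sampling}). This part of the proof is self-contained.

The lower bound (Section~\ref{weights}) builds on OpenAI's proof~\cite{OAI} of the conjecture of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi~\cite{AEKS} on independent sets in $K_{s+1}$-free graphs, and quotes one theorem from that preprint. The constant known in the independence bound has order $1/s$ (see~\cite{DDMNS}), so a union of $s-1$ independent sets only recovers (\ref{known}). We instead extend the method from edges to families of cliques.

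\bigskip

{\bf Notation.} Logarithms are natural, $\log^+x=\max\{0,\log x\}$, and $[n]=\{1,\dots,n\}$. The neighborhood of a vertex $v$ is $N(v)$. For nonnegative vertex weights $w$ and a set $A$, let $w(A)=\sum_{v\in A}w_v$ and $w^A=\prod_{v\in A}w_v$, and let $|w|$ be the total weight. For a symmetric matrix $b$ with zero diagonal, put
\[ M_b(w)=\sum_{\{u,v\}}b_{uv}w_uw_v,\qquad T_b(w)=\sum_{\{u,v,z\}}b_{uv}b_{vz}b_{uz}w_uw_vw_z. \]
We write $M_G$ and $T_G$ when $b$ is the adjacency matrix of a graph $G$.

\section{Tools from probability and weighted graphs}

We use the following standard estimate (see Alon and Spencer~\cite{AS}).

\begin{proposition}\label{chernoff} {\bf (Chernoff Bound)}
If $Z$ is binomial with mean $\mu$ and $0\leq\epsilon\leq 1$, then $\Pr(Z\geq(1+\epsilon)\mu)\leq e^{-\epsilon^2\mu/3}$ and $\Pr(Z\leq(1-\epsilon)\mu)\leq e^{-\epsilon^2\mu/2}$.
\end{proposition}

For $x\geq 1$ and $a>0$ let $\psi_x(a)=a(x+\log^+(1/a))$, and let $\psi_x(0)=0$. The next result is the theorem of~\cite[Section 3]{OAI}, with its constant $C$ equal to $2$. It is needed only for the lower bound.

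\begin{proposition}\label{triangle} {\bf (Weighted triangle theorem)}
There is an absolute constant $C_\triangle\geq 1$ with the following property. Let $G$ be a graph with positive vertex weights $w$. Suppose that for every $x\geq 1$ and all $A,B\subseteq V(G)$ with $w(A),w(B)\leq e^x$,
\begin{equation}\label{cross}
\sum_{u\in A}w_u\,w(N(u)\cap B)\leq 2\psi_x(w(A)).
\end{equation}
Then $T_G(w)\leq C_\triangle M_G(w)$.
\end{proposition}

\section{Blocks and lattice points}\label{blocks}

\begin{definition} {\bf (Block)}
An {\em $(s,g)$-block} is a $K_{s+1}$-free graph whose vertex set is partitioned into $g$ cliques of size $s$, and in which no set of fewer than $s/g$ vertices meets every $K_s$.
\end{definition}

\begin{lemma}\label{block}
For every $\delta>0$ and $s\geq 3$ there is an $(s,g)$-block with $g\leq s$ and $g=O_\delta(s^\delta)$.
\end{lemma}

In the complement this is a statement about hitting all maximum independent sets. Alon~\cite{A} studied that problem in connection with a conjecture of Bollob\'as, Erd\H{o}s and Tuza, which a recent preprint~\cite{BET} disproves. We need the partition into cliques and every value of $s$, and we give a direct construction. Its use of Euclidean distance is inspired by Alon, Moitra and Sudakov~\cite{AMS}. Joining mutually consistent pieces of information is the idea of~\cite{FGLSS}, and consistency is checked by Freivalds' test for matrix products~\cite{F}.

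\subsection{The construction}

Since $s$ disjoint copies of $K_s$ form an $(s,s)$-block, we may assume $s$ is large. Fix an integer $t\geq\max\{6,6/\delta\}$, and let $h=t(t+1)$ and $r=t^4$. Implicit constants in this section depend on $t$. For a matrix $V$, let $\|V\|^2$ be the sum of the squares of its entries. Let $n(\rho)$ be the number of $V\in\mathbb Z^{r\times t}$ with $\|V\|^2\leq\rho$. As $n(q^2)$ is asymptotic to a constant times $q^{rt}$, there is an integer $q$ with
\begin{equation}\label{chooseq}
\tfrac14 q^h n(q^2)\leq s\leq\tfrac12 q^h n(q^2).
\end{equation}
In particular, $s=\Theta(q^{rt+h})$.

Choose integers $\rho_b\in[-1,q^2]$ for $b\in[q]^h$ so that $\sum_b n(\rho_b)=s$. This can be done greedily, always taking the largest $\rho_b$ that keeps the sum at most $s$. Indeed, at most $q^h/2$ steps use $q^2$. Since $n(\rho+1)=O(n(\rho))$ for $\rho\geq 0$, the remainder vanishes after $O(\log q)$ further steps. A {\em slot} is a pair $(V,b)\in\mathbb Z^{r\times t}\times[q]^h$ with $\|V\|^2\leq\rho_b$, so there are exactly $s$ slots.

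Write the $h\times h$ identity matrix as $(E_1|\cdots|E_{t+1})$, where each $E_j$ has $t$ columns. For $Y\in[q]^{r\times h}$, $j\in[t+1]$ and a slot $(V,b)$, define the tuple $v(Y,j,V,b)=(U,j,b,a,L,\Gamma)$ by $U=V+YE_j$ and
\begin{equation}\label{explain}
a=Yb,\qquad L=Y^TU,\qquad \Gamma=Y^TY.
\end{equation}
The vertices of a graph $B_0$ are the distinct tuples arising in this way. The {\em label} of a vertex is $(j,b,a,L,\Gamma)$. A real $r\times h$ matrix $Y$ {\em explains} a vertex if (\ref{explain}) holds. Put
\[ \Delta(U,L,E,\Gamma)=\|U\|^2-2\tr(E^TL)+\tr(E^T\Gamma E). \]
This equals $\|U-YE\|^2$ whenever $L=Y^TU$ and $\Gamma=Y^TY$. In particular, every vertex satisfies $\Delta(U,L,E_j,\Gamma)\leq\rho_b$. Two vertices $(U,j,b,a,L,\Gamma)$ and $(U',j',b',a',L',\Gamma')$ are adjacent if
\begin{equation}\label{consistent}
\Gamma=\Gamma',\qquad a^TU'=b^TL',\qquad a'^TU=b'^TL,\qquad a^Ta'=b^T\Gamma b',
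\end{equation}
and in addition
\begin{equation}\label{distinct}
b\neq b'\qquad\mbox{or}\qquad \Delta(U-U',L-L',E_j-E_{j'},\Gamma)\neq 0.
\end{equation}
Note that (\ref{consistent}) also holds for a vertex paired with itself. The definitions give the following.
\begin{equation}\tag{A}
\parbox{5.2in}{\sl If $Y$ explains a vertex, then $\|U-YE_j\|^2\leq\rho_b$. Two vertices explained by $Y$ are adjacent if and only if $(U-YE_j,b)\neq(U'-YE_{j'},b')$.}
\end{equation}

\subsection{Proof of Lemma \ref{block}}

{\bf The clique number.} Suppose $K$ is a clique of $B_0$ with more than $s$ vertices. By (\ref{distinct}), its vertices have distinct triples $(U,j,b)$, and all entries of $U$ and $b$ are $O(q)$. Hence the vectors $b$ occurring in $K$ span $\mathbb R^h$, and the columns of the matrices $U$ occurring in $K$ span $\mathbb R^r$, as otherwise $|K|=O(q^{rt+h-1})<s$.

Take $h$ vertices of $K$ whose vectors $b$ form a basis, and define a real matrix $Y$ by $Yb=a$ for these vertices. By (\ref{consistent}), $L'=Y^TU'$ for every vertex of $K$. Therefore $(a-Yb)^TU'=0$ for any two vertices of $K$, and so $a=Yb$ throughout $K$. The last equation in (\ref{consistent}) now gives $\Gamma=Y^TY$. Thus $Y$ explains every vertex of $K$.

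If $Y$ is integral, then (A) gives an injection from $K$ to the slots, a contradiction. Otherwise some row $i$ of $Y$ is not integral. For fixed $j$, consider the set of integer matrices $U$ with $\|U-YE_j\|\leq q$ and $Y^TU$ integral. Adding a vector of $\{0,1\}^t$ to row $i$ produces $2^t$ disjoint translates of this set. They lie in a ball of radius $q+\sqrt t$, which contains $(1+o(1))n(q^2)$ integer points. By (\ref{chooseq}),
\[ |K|\leq(1+o(1))(t+1)2^{-t}q^hn(q^2)<s, \]
again a contradiction. So $B_0$ is $K_{s+1}$-free.

\medskip

{\bf Deleting vertices.} Let $T$ be a set of at most $q^{rt-r}$ vertices, and choose $Y\in[q]^{r\times h}$ uniformly. For fixed $V$, the $t+1$ matrices $V+YE_j$ are independent, and each is the first coordinate of a vertex in $T$ with probability at most $q^{-r}$. Since $n(q^2)q^{-r(t+1)}<1$, there is a $Y$ such that every slot $(V,b)$ has an index $j$ with $v(Y,j,V,b)\notin T$. By (A), one such vertex for each slot gives a $K_s$ disjoint from $T$.

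\medskip

{\bf The partition.} Distinct vertices with the same label are adjacent, because (\ref{consistent}) holds and the quantity in (\ref{distinct}) is $\|U-U'\|^2$. The entries of $a$, $L$ and $\Gamma$ are $O(q^2)$, so the number of labels is $O(q^{h+2r+2ht+2h^2})$, which is at most $g=q^{6r}$. Enlarge each label class to a clique of size $s$, using new vertices with no other neighbors, and add disjoint copies of $K_s$ until there are $g$ cliques. This creates no $K_{s+1}$. As $s/g\leq q^{rt-r}$ and $g\leq s^{6/t}$, the result is the required block. \qed

\section{Random sampling}\label{sampling}

We now glue together many blocks. The pattern for the gluing is an edge-colored graph. Each of its vertices will become a clique of size $s$, and each color will carry one block.

\subsection{Two systems}

\begin{definition} {\bf (System)}
An {\em $(m,D,k)$-system} is a graph $H$ with edges colored from $[m]$ such that
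\begin{enumerate}
\item[{\rm (i)}] every triangle of $H$ is monochromatic, and
\item[{\rm (ii)}] every $S\subseteq V(H)$ with $|S|\leq k$ has subsets $S_1,\dots,S_m$ such that each pair in $S_\ell$ is an edge of color $\ell$, and $\sum_\ell|S_\ell|\geq D|S|$.
\end{enumerate}
\end{definition}

By (i), every clique of $H$ is monochromatic. Both properties pass to induced subgraphs. Our first system is the construction of Behrend~\cite{B} and Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, which was applied to Erd\H{o}s-Rogers problems in~\cite{MV2}.

\begin{lemma}\label{behrend}
For integers $N\geq 1$ and $D,h\geq 2$, there is an $N$-vertex graph that is an $(m,D,k)$-system for every $k$, where $m\leq D(4D)^hN^{1/2+1/(2h-2)}$.
\end{lemma}

\begin{proof}
Let $q=\lceil N^{1/(2h-2)}\rceil$. Some sphere about the origin contains a set $Z$ of at least $q^{h-2}/h$ points of $[q]^h$. Take the vertex set $[Dq]^h\times Z$, which has size at least $N$. For $i\in[D]$ and $y\in[2Dq]^h$, join all vertices $(x,z)$ with $x+iz=y$ in color $(i,y)$. No pair receives two colors, and there are $D(2Dq)^h$ colors. Each vertex lies in $D$ of these cliques, so (ii) holds.

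If two edges of a triangle have the same index $i$, the triangle is monochromatic. If the three indices $i,j,l$ are distinct, then adding the three equations gives $(l-i)z+(i-j)z'+(j-l)z''=0$. As $Z$ lies on a sphere, $z=z'=z''$, and the three vertices coincide. This proves (i).
\end{proof}

The second system has no loss in the exponent of $N$. It adapts the construction of~\cite{MSV}, which superimposes two blow-ups following Hefty, Horn, King and Pfender~\cite{HHKP}. The proof is in the appendix.

\begin{lemma}\label{randomsystem}
If $N$ is sufficiently large and $D$ is an integer with $\log N\leq D\leq N^{1/200}$, then there is an $N$-vertex $(m,D,N^{0.51})$-system with $m=O(D^{3/2}\sqrt N)$.
\end{lemma}

\subsection{Randomly placing blocks}

\begin{lemma}\label{transfer}
Let $s\geq 3$. Suppose there are an $(s,g)$-block and an $N$-vertex $(m,D,k)$-system, where $k$ is an integer and
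\[ D\geq 2^{10}g^2\log(sN),\qquad k\geq 2^{10}g^3sm/D. \]
Then $f_s(sN)\leq 5k\log s$.
\end{lemma}

\begin{proof}
Let $B$ be the block, with cliques $Q_1,\dots,Q_g$, and let $H$ be the system. Independently for each $p\in V(H)$ and $\ell\in[m]$, choose a uniform {\em type} $i(p,\ell)\in[g]$ and then a uniform bijection $\pi_{p,\ell}:[s]\to Q_{i(p,\ell)}$. Define $G$ on $V(H)\times[s]$ as follows. Each fiber $\{p\}\times[s]$ is a clique. If $pp'$ is an edge of color $\ell$, then $(p,x)$ and $(p',x')$ are adjacent when $\pi_{p,\ell}(x)$ and $\pi_{p',\ell}(x')$ are adjacent in $B$. A clique of $G$ projects to a monochromatic clique of $H$, and so maps injectively to a clique of $B$. Hence $G$ is $K_{s+1}$-free.

\medskip

We first fix the types. For each $S$ with $k/s\leq|S|\leq k$, fix sets $S_\ell$ as in (ii). Call $\ell$ {\em balanced} for $S$ if each type occurs as $i(p,\ell)$ for at least $|S_\ell|/2g$ vertices $p\in S_\ell$. By Proposition~\ref{chernoff}, this fails with probability at most $g\exp(-|S_\ell|/8g)$, independently over $\ell$. The probability that the unbalanced sets $S_\ell$ have total size at least $D|S|/2$ is therefore at most
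\[ (2g)^m\exp\Bigl(-\frac{D|S|}{16g}\Bigr)\leq\exp\Bigl(-\frac{D|S|}{32g}\Bigr)\leq(sN)^{-32|S|}. \]
Here we used $D|S|\geq 2^{10}g^3m$. By the union bound, we can fix the types so that for every such $S$ the balanced sets have total size at least $D|S|/2$.

\medskip

Call $A\subseteq V(G)$ {\em uniform} if, for some $a\in[s]$ and some $S$ of size $\lceil k/a\rceil$, it consists of exactly $a$ vertices from each fiber over $S$. Suppose such a set $A$ spans no $K_s$. Then for each $\ell$, the image of $A\cap(S_\ell\times[s])$ under the maps $\pi_{p,\ell}$ spans no $K_s$ in $B$. So this image misses a set $T_\ell$ of at least $s/g$ vertices. For a fixed $T_\ell$ and a balanced $\ell$, this has probability at most
\[ \prod_{p\in S_\ell}\exp\Bigl(-\frac{a|T_\ell\cap Q_{i(p,\ell)}|}{s}\Bigr)\leq\exp\Bigl(-\frac{a|S_\ell|}{2g^2}\Bigr). \]There are at most $2^{gsm}$ choices of $T_1,\dots,T_m$, and $|A|=a|S|\geq k$. Thus
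\[ \Pr(K_s\not\subseteq G[A])\leq 2^{gsm}\exp\Bigl(-\frac{D|A|}{4g^2}\Bigr)\leq\exp\Bigl(-\frac{D|A|}{8g^2}\Bigr)\leq(sN)^{-128|A|}. \]
With positive probability, every uniform set therefore spans a $K_s$.

\medskip

Finally, take any set of at least $5k\log s\geq 2k(1+\log_2s)$ vertices. For some power of two $a\leq s$, at least $2k$ of them lie in fibers that the set meets in between $a$ and $2a-1$ vertices. So the set contains a uniform set.
\end{proof}

\section{Extremal weights}\label{weights}

Throughout this section $s\geq 3$, $G$ is $K_{s+1}$-free, and implicit constants are absolute. Put
\[ \theta=100C_\triangle s^3,\qquad \Lambda=2s\theta,\qquad h_\lambda(w)=\sum_vw_v\Bigl(1+\log\frac{\lambda}{w_v}\Bigr). \]
Let $P(w)=\sum_Kc_Kw^K$, where $c_K\geq 0$ and $K$ runs over the cliques of $G$ with at least two vertices. We study $F=h_\lambda-P$. The case $P=M_G$ is the potential of Davies used in~\cite{OAI}. Lemma~\ref{cover} below turns weights with few copies of $K_s$ into a $K_s$-free set, and Lemma~\ref{count} supplies such weights. The factor $\Lambda$ in Lemma~\ref{cover} is harmless, since halving the weights divides the weighted number of copies of $K_s$ by $2^s$.

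The function $F$ attains a maximum on nonnegative vectors. A maximizer $w$ is positive, as $h_\lambda$ has infinite slope at zero, and so it satisfies $\log(\lambda/w_v)=\partial_vP(w)$. Consequently, for all $q\geq 0$,
\begin{equation}\label{variation}
0\leq F(w)-F(q)=\sum_v\Bigl(q_v\log\frac{q_v}{w_v}-q_v+w_v\Bigr)+P(q)-P(w)-\nabla P(w)\cdot(q-w).
\end{equation}
All derivatives of $P$ are nondecreasing in the weights. Taylor's theorem then gives, for $0\leq\beta\leq w$,
\begin{equation}\label{deletion}
F(w)-F(w-\beta)\leq|\beta|+\sum_{\{u,v\}}\beta_u\beta_v\,\partial_u\partial_vP(w).
\end{equation}
We write $\partial_T=\prod_{v\in T}\partial_v$.

\subsection{Triangles}

The next lemma extends the variational argument of~\cite{OAI} to higher degree. The passage to successive neighborhoods goes back to~\cite{AEKS}, and was used in this setting by Kang (see~\cite{DDMNS}).

\begin{lemma}\label{fewtriangles}
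Let $w$ maximize $h_\lambda-P$, and suppose $\partial_TP(w)\leq 1$ whenever $|T|\geq 2$. Put $a_{uv}=\partial_u\partial_vP(w)$. Then $T_b(w)\leq\theta M_b(w)$ for every symmetric matrix $b$ with $0\leq b_{uv}\leq a_{uv}$.
\end{lemma}

\begin{proof}
We first show that if $x\geq 1$, $0\leq\alpha,\beta\leq w$ and $|\beta|\leq e^x$, then
\begin{equation}\label{fraccross}
\sum_{u,v}a_{uv}\alpha_u\beta_v\leq 4s^2\psi_x(|\alpha|).
\end{equation}
Let $d(u)=\sum_va_{uv}\beta_v$, $w'=w-\beta$ and $Z=e^{2x}$. By (\ref{deletion}), $F(w')\geq F(w)-Z$. For at most $s$ numbers $t_i\in[0,1]$ we have $1-\prod(1-t_i)\geq\sum t_i/s$. Applying this to each monomial gives
\[ \partial_uP(w)-\partial_uP(w')\geq d(u)/s. \]

Suppose $S_y=\{u:d(u)\geq y\}$ is nonempty. Start with $R=S_y$. While some $u\in R$ has $w(N(u)\cap R)>w(R)/Z$, replace $R$ by $N(u)\cap R$. This happens at most $s-1$ times, so the final set has $w(R)\geq Z^{1-s}w(S_y)$. Let $k=Z/w(R)$, and let $z$ equal $kw$ on $R$ and zero elsewhere. Then $|z|=Z$ and $z(N(u))\leq 1$ for $u\in R$, so the sum of $z^T$ over cliques $T$ of size $j$ is at most $Z/j!$. Since $P$ is multilinear,
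\[ P(w'+z)-P(w')=\sum_{T\neq\emptyset}z^T\partial_TP(w')\leq\sum_uz_u\partial_uP(w')+Z. \]
By concavity,
\[ h_\lambda(w'+z)-h_\lambda(w')\geq\sum_uz_u\bigl(\partial_uP(w)-\log(1+k)\bigr). \]
Therefore $0\geq F(w'+z)-F(w)\geq Z(y/s-\log(1+k)-2)$, and
\[ y/s\leq 3+2sx+\log^+(1/w(S_y)). \]
It follows that $w(S_y)\leq e^{-\tau/s}$ when $y=3s^2x+\tau$ with $\tau>0$. Hence
\[ \sum_u\alpha_ud(u)=\int_0^\infty\alpha(S_y)\,dy\leq 3s^2x|\alpha|+\int_0^\infty\min\{|\alpha|,e^{-\tau/s}\}\,d\tau. \]
The last integral is at most $s\psi_1(|\alpha|)$, which proves (\ref{fraccross}).

\medskip

Let $\sigma=100s^3$. Replace each vertex $v$ by $N$ copies of weight $w_v/\sigma N$, and call the new weights $\tilde w$. Join each copy of $u$ to each copy of $v$ independently with probability $b_{uv}$. Apply (\ref{fraccross}) with $x+\log\sigma$ in place of $x$. Since $4s^2(1+\log\sigma)\leq\sigma$, the left side of (\ref{cross}) in the new graph has expectation at most $\psi_x(\tilde w(A))$.

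Now let $N\to\infty$ with everything else fixed, and put $\eta=\exp(-|w|/\sigma)$. There are $e^{O(N)}$ pairs $(A,B)$. By Hoeffding's inequality, for each of them the left side of (\ref{cross}) exceeds its expectation by $\eta$ with probability $e^{-\Omega(N^2)}$. So with high probability (\ref{cross}) holds whenever $\tilde w(A)\geq\eta$. For the other sets $A$ it holds because its left side is at most $\tilde w(A)\log(1/\eta)$. By Chebyshev's inequality, the edge and triangle sums of the new graph converge in probability to $\sigma^{-2}M_b(w)$ and $\sigma^{-3}T_b(w)$. Proposition~\ref{triangle} completes the proof.
\end{proof}

\subsection{Avoiding a family of cliques}

\begin{lemma}\label{cover}
Suppose $G$ has at most $n$ vertices, where $n\geq 4$, and let $\mathcal F$ be a family of cliques of size at least two. For any weights $x\geq 0$, some set of at least
\[ \frac{1}{9\log n}\Bigl(h_1(x)-\Lambda\sum_{K\in\mathcal F}x^K\Bigr) \]
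vertices contains no member of $\mathcal F$.
\end{lemma}

\begin{proof}
A {\em cover} is a family $\mathcal C$ of cliques of size at least two such that each member of $\mathcal F$ contains a member of $\mathcal C$. Let $\Phi=\Phi(G,\mathcal F)$ be the maximum of $h_1(x)-\Lambda\sum_{K\in\mathcal C}x^K$ over all weights $x$ and all covers $\mathcal C$. We find a suitable set of size at least $\Phi/(9\log n)$ by induction on $|V(G)|$, keeping $n$ fixed. This is trivial when there are no vertices.

Let $x$ and $\mathcal C$ attain the maximum. If $|T|\geq 2$, then
\begin{equation}\label{spread}
\sum_{K\in\mathcal C,\;K\supseteq T}x^{K\setminus T}\leq 1,
\end{equation}
since otherwise replacing these sets $K$ by $T$ would give a better cover. Let $a_{uv}$ be this sum for $T=\{u,v\}$, and let $a_{vv}=0$. The vector $w=\Lambda x$ maximizes $h_\Lambda(w)-\sum_{K\in\mathcal C}\Lambda^{2-|K|}w^K$. By (\ref{spread}), Lemma~\ref{fewtriangles} applies and gives $\Lambda T_a(x)\leq\theta M_a(x)$.

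Put
\[ L_v=\log(1/x_v)=\Lambda\sum_{K\in\mathcal C,\;K\ni v}x^{K\setminus\{v\}}, \]
and note that $x_v\leq 1$. Choose $v$ with probability $x_v/|x|$. By Jensen's inequality, $\E L_v\leq\log(n/|x|)$. Weighting a single vertex shows $\Phi\geq 1$, so $|x|(1+\log(n/|x|))\geq 1$. This forces $|x|\geq 1/n$, and hence $\E L_v\leq 2\log n$.

\medskip

Let $Q=\{u:\{u,v\}\in\mathcal C\}$, let $G'=G-Q-v$, and let
\[ \mathcal F'=\{K\setminus\{v\}:K\in\mathcal C,\ K\cap Q=\emptyset\}. \]
The members of $\mathcal F'$ are cliques of $G'$ of size at least two. If $I\subseteq V(G')$ contains none of them, then $I\cup\{v\}$ contains no member of $\mathcal F$. To bound $\Phi(G',\mathcal F')$, restrict $x$ to $G'$ and use $\mathcal F'$ as its own cover. The sets that contained $v$ cost at most $L_v$. Also $a_{uv}=1$ for $u\in Q$, and $\Lambda x(Q)\leq L_v$. Thus (\ref{deletion}) gives
\[ \Phi-\Phi(G',\mathcal F')\leq L_v+x_v+x(Q)+\Lambda x_vx(Q)+\Lambda M_a(x|_Q)\leq 1+3L_v+\Lambda M_a(x|_Q). \]
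The expectation of the last term is at most
\[ \frac{3\Lambda T_a(x)}{|x|}\leq\frac{3\theta M_a(x)}{|x|}=\frac{3\theta}{|x|}\sum_{K\in\mathcal C}\binom{|K|}{2}x^K\leq\frac{3\theta s}{2\Lambda}\,\E L_v\leq\E L_v. \]
So some $v$ has $\Phi-\Phi(G',\mathcal F')\leq 1+8\log n\leq 9\log n$, which completes the induction.
\end{proof}

\subsection{Counting cliques}

For the rest of this section, let $w$ maximize $h_{1/s}-M_G$. We first show that a heavy set cannot be almost complete. The proof applies Shearer's method~\cite{Sh} to the complement of $G$.

\begin{lemma}\label{nearclique}
There is an absolute constant $A\geq 8$ such that every set $Q$ of weight $t=w(Q)\geq A\log s$ has a vertex $v$ with
\[ w(Q\setminus N(v))\geq\frac{t}{A(1+s/\sqrt t)}. \]
\end{lemma}

\begin{proof}
Take $A$ large and suppose there is no such vertex. The {\em density} of a nonempty $R\subseteq Q$ is $2M_G(w|_R)/w(R)^2$. If $R$ has density at most $1/2$, apply (\ref{variation}) with $q$ equal to $tw/w(R)$ on $R$, zero on $Q\setminus R$, and $w$ elsewhere. Every vertex of $R$ has neighbors of total weight at least $7t/8$ in $Q$, so
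\[ 0\leq t\log\frac{t}{w(R)}+\frac{t^2}{2}\Bigl(\frac12-2\cdot\frac78+1\Bigr). \]
This says $w(R)\leq te^{-t/8}$. Putting $z=e^{t/8}w/t$, we conclude that
\begin{equation}\tag{B}
\parbox{4.4in}{\sl every $R\subseteq Q$ with $z(R)>1$ has density greater than $1/2$.}
\end{equation}

Choose a clique $K\subseteq Q$, possibly empty, with probability proportional to $z^K$. Independently choose $v\in Q$ with probability $w_v/t$. Since $|K|\leq s$, our assumption gives
\begin{equation}\label{fewmissed}
\E|K\setminus N(v)|\leq\sqrt t/A.
\end{equation}
Condition on $v$ and on $K\cap N(v)$. Let $X$ be the set of vertices in $Q\setminus N(v)$ adjacent to all of $K\cap N(v)$. Then $K\setminus N(v)$ equals a given clique $J\subseteq X$ with probability $z^J/Z$, where $Z$ is the sum of $z^J$ over all these cliques. In particular, $v\in K$ with probability $z_v/Z$. Summing over $v$ gives $e^{t/8}\,\E(1/Z)=\E|K|\leq s$. So with probability at least $1/2$ we have $Z\geq e^{t/8}/2s\geq e^{t/16}$.

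Suppose this event occurs, and put $y=z(X)\geq\log Z>1$. By (B), in any $R\subseteq X$ with $z(R)>1$, the vertices $u$ with $z(N(u)\cap R)\geq z(R)/4$ carry at least a quarter of the weight. Let $j=\lfloor\frac14\log y\rfloor$. Choosing $j$ such vertices in successive common neighborhoods gives
\[ Z\geq(y4^{-j})^j/j!\geq y^{j/2}. \]
Hence $\log y=O(\sqrt{\log Z})$. If $m$ is the conditional expectation of $|K\setminus N(v)|$, then Jensen's inequality gives
\[ y^{-m}\leq Z^{-1}\sum_J(z/y)^J\leq e/Z. \]
Thus $m\geq(\log Z-1)/\log y=\Omega(\sqrt t)$. This contradicts (\ref{fewmissed}) when $A$ is large.
\end{proof}

\begin{lemma}\label{count}
There is an absolute constant $\gamma\in(0,1]$ such that, with $\mu=\gamma s/\log s$,
\[ \Lambda\sum_K(\mu w)^K\leq\mu M_G(w), \]
where the sum is over the cliques of size $s$.
\end{lemma}

\begin{proof}
Let $\nu=s/\log s$. Let $\Pi(t)$ be the maximum, over sets $Q$ of weight at most $t$, of the sum of $(\nu w)^K$ over all cliques $K\subseteq Q$. For $t_0=A\log s$ we have $\Pi(t_0)\leq e^{\nu t_0}=e^{As}$.

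Let $t\geq t_0$ and $m=\lceil A(1+s/\sqrt t)\rceil$. We bound $\Pi(2t)$ by the procedure of Kleitman and Winston~\cite{KW}. Start with a set $Q$ of weight at most $2t$ and a clique $K\subseteq Q$. While $w(Q)>t$, use Lemma~\ref{nearclique} to select $v\in Q$, depending only on $Q$, with $w(Q\setminus N(v))\geq t/m$. If $v\notin K$, delete $v$ from $Q$. If $v\in K$, record $v$ and replace $Q$ by $Q\cap N(v)$. At most $m$ vertices are recorded. The recorded set determines the final $Q$, which contains the rest of $K$. Therefore
\[ \frac{\Pi(2t)}{\Pi(t)}\leq\sum_{j\leq m}\frac{(2\nu t)^j}{j!}\leq e^m\Bigl(1+\frac{2\nu t}{m}\Bigr)^m\leq\exp\Bigl(O\Bigl(\Bigl(1+\frac{s}{\sqrt t}\Bigr)\log t\Bigr)\Bigr). \]
Here we used $\nu t/m\leq t^{3/2}$. Multiplying over $t=t_0,2t_0,4t_0,\dots$ gives $\log\Pi(3\theta)=O(s+\log^2s)=O(s)$.

\medskip

By Lemma~\ref{fewtriangles}, $T_{G'}(w)\leq\theta M_{G'}(w)$ for every subgraph $G'$ of $G$. So we can remove the edges of $G$ one at a time in such a way that the ends of each edge, when it is removed, have a common neighborhood of weight at most $3\theta$. Counting each $K_s$ at its first removed edge gives
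\[ \sum_K(\mu w)^K\leq\mu^2M_G(w)\,\gamma^{s-2}\,\Pi(3\theta). \]
Since $\mu\Lambda\Pi(3\theta)\leq e^{O(s)}$ and $s-2\geq s/3$, a small enough $\gamma$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

{\bf Upper bound.} Let $C_0$ be a large absolute constant. Given $\varepsilon>0$, choose an integer $h\geq 2$ with $C_0/(2h-2)\leq\varepsilon/2$, and then $\delta>0$ with $(2h+4)\delta<\varepsilon/2$. Take the $(s,g)$-block given by Lemma~\ref{block}, and put
\[ N=\lceil n/s\rceil,\qquad D=\lceil 2^{10}g^2\log(sN)\rceil. \]
As $f_s$ is nondecreasing, it suffices to bound $f_s(sN)$. We apply Lemma~\ref{transfer} with $k=\lceil 2^{10}g^3sm/D\rceil$.

If $N\geq s^{C_0}$, then Lemma~\ref{randomsystem} applies, since $g\leq s$. It gives $k=O(g^3s\sqrt{DN})$, which is at most $N^{0.51}$. Hence
\begin{equation}\label{largen}
f_s(n)=O\bigl(g^4\log s\,\sqrt{sn\log n}\bigr).
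\end{equation}
If $N<s^{C_0}$, then $D=O(g^2\log s)$, and Lemma~\ref{behrend} gives
\[ f_s(n)=O_\varepsilon\bigl(g^{2h+3}(\log s)^{h+1}s^{\varepsilon/2}\sqrt{sn}\bigr). \]
In both cases $f_s(n)\leq C_\varepsilon s^{1/2+\varepsilon}\sqrt{n\log n}$.

\bigskip

{\bf Lower bound.} Let $G$ be a $K_{s+1}$-free graph on $n$ vertices, and put $d=\sqrt{sn\log n/\log s}\geq s$. Neighborhoods in $G$ span no $K_s$, so we may assume that the maximum degree is at most $d$.

Suppose first that $n\leq s^2$. Partition the vertices into $\lfloor d/(s-1)\rfloor+1\leq 3d/s$ parts, with as few edges inside the parts as possible. Each vertex has fewer than $s-1$ neighbors in its own part. So the largest part spans no $K_s$, and it has at least $sn/3d\geq d/6$ vertices.

Now suppose $n>s^2$, so that $\ell=\log(d/s)\geq\frac14\log n$. Let $w$ maximize $h_{1/s}-M_G$. Comparison with the constant weight $\ell/2d$ gives
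\[ h_{1/s}(w)-M_G(w)\geq\frac{n\ell}{2d}\Bigl(\frac\ell2-\frac\ell4\Bigr)=\frac{n\ell^2}{8d}. \]
Take $\mu$ from Lemma~\ref{count}. Since $\mu\leq s$, we have $h_1(\mu w)\geq\mu h_{1/s}(w)$. Apply Lemma~\ref{cover} to $x=\mu w$ and the family of all cliques of size $s$. By Lemma~\ref{count}, we obtain a set spanning no $K_s$ of size at least
\[ \frac{\mu\,(h_{1/s}(w)-M_G(w))}{9\log n}\geq\frac{\gamma}{1152}\cdot\frac{sn\log n}{d\log s}=\frac{\gamma d}{1152}. \]
This completes the proof. \qed

\section*{Concluding remarks}

$\bullet$ Theorem~\ref{thm:main} leaves a factor $s^{o(1)}$ undetermined. It seems plausible that $f_s(n)=\Theta(\sqrt{sn\log n})$ with absolute constants when $n$ is large in terms of $s$, but we have not proved either inequality. By (\ref{largen}), blocks with bounded $g$ would bring the upper bound within a factor $\log s$ of this. Their complements would be counterexamples to the Bollob\'as-Erd\H{o}s-Tuza conjecture with bounded chromatic number. The loss in the lower bound comes only from the hypothesis $t\geq A\log s$ in Lemma~\ref{nearclique}.

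\bigskip

$\bullet$ The vertex Folkman number $F(r,s)$ is the least order of a $K_{s+1}$-free graph in which every $r$-coloring of the vertices has a monochromatic $K_s$. H\`an, R\"odl and Szab\'o~\cite{HRS} proved $F(r,s)=O_r(s^2\log^2s)$. Since $f_s(n)<n/r$ implies $F(r,s)\leq n$, Theorem~\ref{thm:main} gives $F(r,s)=O_\varepsilon(s^{1+\varepsilon}r^2\log r)$ for all $r\geq 2$. In particular, $F(r,s)=s^{1+o(1)}$ for fixed $r$.

\section{Appendix: Proof of Lemma \ref{randomsystem}}

Put
\[ R=\lceil N^{4/5}\rceil,\quad L=N^{1/5},\quad J=40D,\quad q=\lceil 200\sqrt{JN}\rceil,\quad b=10LR/q. \]
Then $J\leq N^{0.01}$, $N^{1/2}\leq q\leq N^{0.51}$, $b\geq N^{0.49}$ and $Jb/q\leq 1/3200$. Call a set {\em small} if it has at most $N^{0.51}$ elements.

\medskip

{\bf Points.} Let $P\subseteq[R]^2$ contain each cell independently with probability $4N/R^2$. With high probability $|P|\geq 3N$, and each row and column has at most $5L$ points. For $1\leq a\leq N^{0.51}$, the probability that some $a$ rows and $a$ columns meet in at least $20a$ points is at most $R^{2a}(aN/R^2)^{20a}\leq N^{-a/10}$. So we may fix $P$ with the additional property that
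\begin{equation}\tag{C}
\parbox{5in}{\sl every small $S\subseteq P$ has at least $|S|/20$ points in distinct rows, or at least $|S|/20$ points in distinct columns.}
\end{equation}

{\bf Lines.} Choose independent uniformly random maps $\phi_1,\dots,\phi_J$ from the rows to $[q]$. The {\em row line} $(i,y)$, of {\em direction} $i$, consists of the rows $u$ with $\phi_i(u)=y$. A point lies on the line if its row does. Two rows are {\em $i$-near} if they are equal or share a line of direction less than $i$. Two points are {\em $i$-close} if some row is $i$-near to both of their rows, and {\em row-close} if they are $(J+1)$-close. Make the same definitions for columns, using independent maps. Everything proved below for rows also holds for columns.

By Proposition~\ref{chernoff}, with high probability each row line has at most $2R/q$ rows, and hence at most $b$ points. The expected number of pairs of rows sharing two lines is at most $R^2J^2/q^2\leq N^{0.62}$. So with high probability the rows in such pairs contain $o(N)$ points. Remove these points, and likewise for columns, to obtain a set $P'$ of at least $N$ points.

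Join two points of $P'$ on a row line of direction $i$ if they are neither $i$-close nor column-close, and use the line as the color of this {\em row edge}. Define column edges symmetrically. No pair receives two colors, and there are $m=2Jq=O(D^{3/2}\sqrt N)$ colors.

To verify (i), consider a triangle with, say, at least two row edges. The third pair is row-close, so it is also a row edge. If the three directions were distinct, then the edge of largest direction $i$ would have $i$-close ends. So two directions agree, and the three points lie on one line. Their rows are distinct and no two of them share another line, so the triangle is monochromatic.

\medskip

{\bf Intersections of lines.} For a set $Y$ of row lines, let $Y_u$ be the set of its lines containing the row $u$. For $X\subseteq Y$, define
\[ e(X,Y)=\sum_{u:\,X_u\neq\emptyset}(|Y_u|-1). \]
We claim that with high probability, for all $X\subseteq Y$ with $|Y|\leq N^{0.4}$,
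\begin{equation}\label{excess}
e(X,Y)\leq N^{-0.1}|X||Y|+20|Y|.
\end{equation}
Put $\lambda=N^{0.1}$, and let $\zeta_u$ be the contribution of row $u$. Summing over the lines of $X$ that might contain $u$ gives
\[ \E\lambda^{\zeta_u}-1\leq\frac{|X|}{q}\bigl(e^{\lambda|Y|/q}-1\bigr)\leq\frac{2\lambda|X||Y|}{q^2}. \]
The rows are independent, so $\E\lambda^{e(X,Y)}\leq\exp(3N^{-0.1}|X||Y|)$. By Markov's inequality, (\ref{excess}) fails with probability at most $N^{-2|Y|}$. There are at most $(2Jq)^j\leq N^j$ pairs $(X,Y)$ with $|Y|=j$, and the claim follows.

\medskip

{\bf Close pairs.} From (\ref{excess}) and the bound on the sizes of lines, we deduce that
\begin{equation}\tag{D}
\parbox{5in}{\sl every small $S\subseteq P$ has at most $200Jb|S|$ row-close pairs, and at most $200Jb|S|$ column-close pairs.}
\end{equation}
Let $y_\ell$ be the number of points of $S$ on the row line $\ell$, so that $y_\ell\leq b$ and $\sum_\ell y_\ell=J|S|$. The number of row-close pairs is at most
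\begin{equation}\label{closepairs}
\sum_\ell y_\ell^2+\sum_u\ \sum_{\ell\neq\ell':\;u\in\ell\cap\ell'}y_\ell y_{\ell'}.
\end{equation}
The set $Z$ of lines with $y_\ell>b/J$ has size at most $J^2|S|/b\leq N^{0.04}$. By (\ref{excess}),
\[ \sum_{\ell\in Z}y_\ell\leq|S|+5L\,e(Z,Z)\leq|S|+105L|Z|\leq 2|S|. \]
The other lines contribute at most $b|S|$ to $\sum_\ell y_\ell^2$, and so $\sum_\ell y_\ell^2\leq 3b|S|$.

Call $\ell$ {\em heavy} if $y_\ell>L/J$. The terms of the second sum in (\ref{closepairs}) in which some line is not heavy total at most
\[ 2\cdot J|S|\cdot\frac{2R}{q}\cdot J\cdot\frac LJ\leq Jb|S|. \]
There are at most $J^2|S|/L\leq N^{0.4}$ heavy lines. For integers $1\leq c\leq b$, let $Z_c$ be the set of heavy lines with $y_\ell\geq c$. If the heavy lines through a row have values $y_1\geq y_2\geq\cdots$, then
\[ \sum_{i<j}y_iy_j\leq y_1\sum_{j\geq 2}y_j+J\sum_{j\geq 2}y_j^2. \]
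Summed over all rows, the two terms on the right become
\begin{align*}
\sum_{a,c}e(Z_{\max\{a,c\}},Z_c)&\leq N^{-0.1}J^2|S|^2+20Jb|S|,\\
J\sum_{a,c}e(Z_{\max\{a,c\}},Z_{\max\{a,c\}})&\leq N^{-0.1}J^3|S|^2+60Jb|S|.
\end{align*}
Here we used (\ref{excess}), $\sum_c|Z_c|\leq J|S|$ and $\sum_{a,c}|Z_{\max\{a,c\}}|\leq\sum_\ell y_\ell^2$. Since $N^{-0.1}J^2|S|\leq b$, the quantity (\ref{closepairs}) is at most $(3+1+2\cdot 82)Jb|S|$. This proves (D).

\medskip

{\bf Large cliques.} Fix a small set $S\subseteq P$ of points in distinct rows, and order it. Expose the column maps, and then $\phi_1,\dots,\phi_J$ in turn, beginning each with the rows of $S$ in order. For $p\in S$ and $i\in[J]$, call $(p,i)$ {\em lost} if some earlier point of $S$ on the same line of direction $i$ is $i$-close or column-close to $p$. Both relations are known before $\phi_i$ is exposed. So the conditional probability $\pi_{p,i}$ that $(p,i)$ is lost is at most $1/q$ times the number of earlier points related to $p$ in one of these ways.

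Let $X$ be the number of lost pairs. Since $1+(e-1)\pi\leq e^{2\pi}$ for $\pi\geq 0$, successive conditioning gives $\E\exp(X-2\sum\pi_{p,i})\leq 1$. When (D) holds, $\sum\pi_{p,i}\leq 400J^2b|S|/q\leq J|S|/8$. So the probability that (D) holds and $X\geq J|S|/2$ is at most $e^{-J|S|/4}\leq N^{-10|S|}$. By the union bound, with high probability at least $J|S|/2$ pairs are not lost, for every such $S$.

If $S\subseteq P'$, then on each line of direction $i$, the points $p$ for which $(p,i)$ is not lost form a clique in the color of that line. The same holds for columns. By (C), every small $S\subseteq P'$ therefore has sets $S_\ell$ as in (ii) of total size at least $J|S|/40=D|S|$. Any $N$ points of $P'$ give the required system. \qed

\end{document}
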